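\documentclass[reqno]{amsart}
\usepackage{amssymb, hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}

\title{On Waring's problem with non-integer exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Waring's problem, non-integer exponents, Diophantine inequalities, exponential sums.}
\subjclass[2020]{Primary 11P05, 11D75; Secondary 11L07, 11B13}

\begin{document}

\begin{abstract}
We lower the number of summands needed in Waring's problem with a large non-integer exponent $c$. Every sufficiently large integer is shown to be a sum of at most $(7/2+o(1))c\log c$ numbers of the form $\lfloor x^c\rfloor$. The previous leading constant, $4$, dates from 1973.
\end{abstract}

\maketitle

\section{Introduction}
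For non-integer $c>1$, let $G(c)$ be the least $s$ such that every sufficiently large integer $N$ can be written as
\begin{equation}\label{floor_problem}
N=\lfloor x_1^c\rfloor+\cdots+\lfloor x_s^c\rfloor
\end{equation}
with non-negative integers $x_1,\ldots,x_s$. A companion problem asks how many variables are needed to solve
\begin{equation}\label{ineq_problem}
|x_1^c+\cdots+x_s^c-y|<\varepsilon
\end{equation}
for each fixed $\varepsilon>0$ and all large real $y$. Counting the available sums shows that both problems require $s\ge c$. One expects $O(c)$ variables to suffice, but this is open.

Both questions go back to Segal \cite{Seg34}, whose bounds grow exponentially with $c$. In 1952, Piatetski-Shapiro \cite{PS52} solved \eqref{ineq_problem} with $(4+o(1))c\log c$ variables, which may even be taken to be prime. The lower-order terms were later sharpened by Kumchev and Petrov \cite{KP19}. For the equation \eqref{floor_problem}, Deshouillers \cite{Des73} proved in 1973 that
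\begin{equation}\label{old_bound}
G(c)\le(4+o(1))c\log c\qquad(c\to\infty).
\end{equation}
As far as we know, the constant $4$ has not been lowered in either problem.

This constant arises as follows. In the circle method with variables up to $P$, two sets of $t$ variables in diminishing ranges give a mean value that is too large by a factor of about $P^{c\exp(-t/c)}$. The loss is recovered from further exponential sums, each of which saves a power of $P$ with exponent of order $c^{-2}$. The best choice is then $t\sim2c\log c$. For integer exponents, Vinogradov \cite{Vin47} reached the constant $3$ by giving one set of variables a common factor $v$ and averaging over $v$. His argument uses the fact that $e(\alpha x^k)$ is periodic in $\alpha$, and this is lost when the exponent is not an integer.

We show that the constant $4$ can nevertheless be lowered, with no Diophantine condition on $c$.

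\begin{theorem}\label{floor_theorem}
There is an absolute constant $A$ such that, for all sufficiently large non-integer $c$,
\[
G(c)\le\tfrac72c\log c+Ac\log\log c.
\]
\end{theorem}

We deduce this from the corresponding result for \eqref{ineq_problem}. Let $\cS_s$ be the set of sums $x_1^c+\cdots+x_s^c$ with non-negative integers $x_i$, and let $\cS_s(U)$ consist of the sums in which every $x_i\le U$.

\begin{theorem}\label{ineq_theorem}
There is an absolute constant $A$ with the following property. Let $c$ be a sufficiently large non-integer and let $s\ge\frac72c\log c+Ac\log\log c$. Then every sufficiently large real $y$ lies within $y^{-1/c^3}$ of an element of $\cS_s$.
\end{theorem}

The proof has two parts. The first is a substitute for periodicity. If some sums $\sigma$ lie extremely close together, then their differences $\sigma-\sigma'$ produce phases $\alpha(\sigma-\sigma')v^c$ much smaller than $v^c$. The average over $v$ can then be treated by a derivative test of order far below $c$. To state the outcome, write $\cN(E,\delta)$ for the number of intervals $[n\delta,(n+1)\delta)$, $n\in\mathbb Z$, that meet a set $E\subset\mathbb R$.

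\begin{theorem}\label{general_theorem}
There is an absolute constant $A$ with the following property. Fix a sufficiently large non-integer $c$, an integer $s\ge1$, real numbers $\kappa>0$ and $c^{-1/2}\le g\le\ell\le c$, and an integer
\[
t\ge c\log\big(c^2\ell^{2/3}g^{-5/3}\big)+Ac\log\log c.
\]
If $U$ is sufficiently large in terms of these quantities, and
\begin{equation}\label{excess}
\cN(\cS_s(U),U^{-\ell})\ge\kappa U^{c+g},
\end{equation}
then every $y\in[U^{4c},U^{12c}]$ lies within $y^{-1/c^3}$ of an element of $\cS_{s+t}$.
\end{theorem}

Since $\cS_s(U)\subset[0,sU^c]$, the hypothesis \eqref{excess} forces many distinct sums into one unit interval. It could never hold for an integer exponent. The second part of the proof establishes \eqref{excess} with few variables. Vinogradov's mean value theorem gives a large excess $g$ with $O(c^2)$ variables, and Pl\"unnecke's inequality passes a proportion of it to $c\log c+O(c)$ variables. We then use a dichotomy to reduce $\ell$.

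\subsection{Related results}
For integer exponents much more is known. Br\"udern and Wooley \cite{BW23} proved that $G(k)\le\lceil k(\log k+4.20032)\rceil$, and a recent preprint of Davidson \cite{Dav26} gives a bound linear in $k$. We do not obtain a linear bound for non-integer exponents. Our use of a common factor also prevents us from taking the variables to be prime.

Another line of work seeks asymptotic formulae for the number of solutions. Arkhipov and Zhitkov \cite{AZ84} obtained one for \eqref{floor_problem} with $O(c^2\log c)$ variables, and Poulias \cite{Pou21} obtained one for \eqref{ineq_problem} with about $4c^2$ variables. See \cite{Bha26, Mad26} for recent developments. Our results concern solubility only.

\section{Background and preliminary lemmas}
Throughout, $c$ is a large fixed non-integer and $e(x):=\exp(2\pi ix)$. In counts of summands, implied constants are absolute. Elsewhere they may depend on $c$ and the other fixed parameters, but not on the large parameters $U,V,P,L,Y$. We call the intervals $[n\delta,(n+1)\delta)$ \emph{$\delta$-cells}. Note that $\cS_s\subset\cS_{s+1}$, and that $v^c\cS_s\subset\cS_s$ for each integer $v\ge0$.

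We use the classical method of diminishing ranges in its greedy form.

\begin{lemma}\label{greedy}
Let $Y\ge1$, $0\le y\le Y$ and $t\ge1$. There is $\sigma\in\cS_t(Y^{1/c})$ such that
\[
0\le y-\sigma\le c^cY^{\exp(-t/c)}.
\]
\end{lemma}
\begin{proof}
Put $\theta=1-1/c$. The mean value theorem gives $0\le y-\lfloor y^{1/c}\rfloor^c\le cy^\theta$. After $t$ such subtractions, the remainder is at most $c^{1+\theta+\cdots+\theta^{t-1}}Y^{\theta^t}$. Finally, $\theta^t\le\exp(-t/c)$.
\end{proof}

Our pointwise estimate rests on Heath-Brown's derivative test \cite[Thm.\ 1]{HB17}. This states that if $k\ge3$, and $f$ is real and smooth with $|f^{(k)}|\asymp\lambda_k$ on an interval of length $V$, then the sum of $e(f(v))$ over the integers of that interval is
\begin{equation}\label{hb}
\ll_{\varepsilon}V^{1+\varepsilon}\Big(\lambda_k^{\frac1{k(k-1)}}+V^{-\frac1{k(k-1)}}+V^{-\frac2{k(k-1)}}\lambda_k^{-\frac2{k^2(k-1)}}\Big).
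\end{equation}

\begin{lemma}\label{exp_sum}
Let $j\ge2$ be a fixed integer. For $1\le|T|\le V^j$,
\[
\frac1V\sum_{V<v\le2V}e\big(T(v/V)^c\big)\ll|T|^{-1}+V^{-1/(2j^2)}.
\]
\end{lemma}
\begin{proof}
We may assume that $V$ is large. Write $|T|=V^\rho$. As $c$ is not an integer, the $k$th derivative of the phase has order $V^{\rho-k}$ for each fixed $k$. If $\rho\le1/2$, the Kusmin--Landau inequality gives the bound $|T|^{-1}$. If $1/2<\rho\le3/2$, the second derivative test gives $V^{-1/4}$. For these two estimates see \cite[Thms.\ 2.1 and 2.2]{GK91}.

If $\rho>3/2$, take $k=\lceil\rho\rceil+1$. Then $1\le k-\rho\le k/2$, so each term in the bracket of \eqref{hb} is $\ll V^{-1/(k(k-1))}$. This suffices, since $k(k-1)\le j(j+1)<2j^2$.
\end{proof}

Next we show that $O(c^2)$ variables give many well-separated sums. The idea of combining a Taylor expansion with Vinogradov's mean value theorem is due to Arkhipov and Zhitkov \cite{AZ84}; see also \cite{Pou21}.

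\begin{lemma}\label{many_variables}
For fixed $r\ge8c^2$, we have $\cN(\cS_r(U),U^{-c})\gg U^{2c-1}$.
\end{lemma}
\begin{proof}
Let $K=\lfloor4c\rfloor-1$. It suffices to prove the bound for $r=K(K+1)/2$, which is at most $8c^2$. Put $X=\lfloor U/2\rfloor$ and $H=\lfloor X^{1/2}\rfloor$. For integers $1\le h_1,\ldots,h_r\le H$, let $m_l=\sum_ih_i^l$. Then
\begin{equation}\label{taylor}
\sum_{i=1}^r(X+h_i)^c=rX^c+\sum_{l=1}^K\binom clX^{c-l}m_l+O\big(X^{c-(K+1)/2}\big).
\end{equation}
By the main conjecture in Vinogradov's mean value theorem, proved in \cite{BDG16, Woo19}, the number of pairs of tuples $(h_i)$ with the same vector $(m_1,\ldots,m_K)$ is $\ll_\varepsilon H^{r+\varepsilon}$. By Cauchy's inequality, $\gg_\varepsilon H^{r-\varepsilon}$ distinct vectors occur.

Suppose that the sum \eqref{taylor} lies in a given $U^{-c}$-cell. Note that $U^{-c}\ll X^{c-(K+1)/2}$, and that the $l$th term of the expansion is $O(X^{c-l/2})$. Once $m_1,\ldots,m_{l-1}$ are known, the $l$th term is therefore determined up to $O(X^{c-(l+1)/2})$. Since $\binom cl\ne0$, this leaves $O(H^{l-1})$ choices for $m_l$. Thus each cell accounts for $O(H^{r-K})$ vectors, and the number of cells met is $\gg_\varepsilon H^{K-\varepsilon}$. The lemma follows because $K>4c-2$.
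\end{proof}

Lastly, we need Pl\"unnecke's inequality \cite[\S6.5]{TV06}: for non-empty finite sets $\mathcal A,\mathcal B\subset\mathbb Z$, the $h$-fold sumset $h\mathcal B$ satisfies $|h\mathcal B|\le|\mathcal A+\mathcal B|^h|\mathcal A|^{1-h}$. Applying this to the images of real sets under $x\mapsto\lfloor x/\delta\rfloor$, we obtain
\begin{equation}\label{plunnecke}
\cN(\mathcal A+\mathcal B,\delta)\gg_h\cN(\mathcal A,\delta)^{1-1/h}\,\cN(h\mathcal B,\delta)^{1/h}
\end{equation}
for non-empty finite sets $\mathcal A,\mathcal B\subset\mathbb R$.

\begin{lemma}\label{transfer}
Fix positive integers $h,k$ and real numbers $\ell>0$ and $0<g\le1$. If
\[
\cN(\cS_{hk}(U),U^{-\ell})\gg U^{c+2hg},
\]
then $\cN(\cS_s(U),U^{-\ell})\gg U^{c+g}$, where $s=k+\lceil c\log(c/g)\rceil$.
\end{lemma}
\begin{proof}
Let $\mathcal A=\cS_{s-k}(U)$ and $\mathcal B=\cS_k(U)$. By Lemma \ref{greedy}, each point of $[0,U^c]$ is within $c^cU^g$ of $\mathcal A$. Hence $\cN(\mathcal A,U^{-\ell})\gg U^{c-g}$. Now apply \eqref{plunnecke}, noting that
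\[
(c-g)(1-1/h)+(c+2hg)/h\ge c+g.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{general_theorem}}
We first construct a single interval in which sums of $c$th powers are very dense. Lemma \ref{greedy} then moves the target $y$ into that interval. The interval comes from a second moment argument over dilations, similar to those used on the circle by Alon and Peres \cite{AP92}.

\begin{lemma}\label{covering}
Let $L$ be sufficiently large and $Y\ge L^2$. Let $E\subset\mathbb R$ and $\mathcal V\subset\mathbb N$ be non-empty finite sets such that $v^cE\subset[0,Y]$ for all $v\in\mathcal V$, and suppose that
\begin{equation}\label{phi_bound}
\Phi(\alpha):=\frac1{|\mathcal V|}\sum_{v\in\mathcal V}\bigg|\frac1{|E|}\sum_{\xi\in E}e(\alpha v^c\xi)\bigg|^2\ll L^{-5}\qquad(L^{-3}\le|\alpha|\le L^4).
\end{equation}
Suppose also that every point of $[0,4Y]$ is within $L$ of an element of a set $\mathcal A$. Then there are $v\in\mathcal V$ and a closed interval $I\subset[2Y,3Y]$ of length $L$ such that every point of $I$ is within $2/L$ of an element of $\mathcal A+v^cE$.
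\end{lemma}
\begin{proof}
For each integer $0\le n\le4Y/L$, choose $a_n\in\mathcal A$ with $|a_n-nL|\le L$. Put $\Lambda(x)=\max\{1-|x|,0\}$ and
\[
F(x):=\sum_{0\le n\le4Y/L}\Big(L^2\Lambda\big(L(x-a_n)\big)-\Lambda(x/L-n)\Big),\qquad F_1(x):=\int_{-\infty}^xF(u)\,\text{d}u.
\]
The $n$th summand has integral zero and is supported on $|x-nL|\le2L$. These supports have bounded overlap. Hence $F_1$ is compactly supported, $F_1\ll L$, and
\[
\|F_1\|_2^2\ll YL^2,\qquad\|F\|_2^2\ll YL^2,\qquad\|F'\|_2^2\ll YL^4.
\]
We apply Plancherel's theorem and split the frequencies at $|\alpha|=L^{-3}$ and $|\alpha|=L^4$. Using \eqref{phi_bound} in the middle range and $\Phi\le1$ elsewhere, we find that
\begin{align*}
\frac1{|\mathcal V|}\sum_{v\in\mathcal V}\int_{\mathbb R}\bigg|\frac1{|E|}\sum_{\xi\in E}F(x-v^c\xi)\bigg|^2\text{d}x
&=\int_{\mathbb R}|\widehat F(\alpha)|^2\Phi(\alpha)\,\text{d}\alpha\\
&\ll L^{-6}\|F_1\|_2^2+L^{-5}\|F\|_2^2+L^{-8}\|F'\|_2^2.
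\end{align*}
Thus we may fix $v$ for which the integral on the left is $O(YL^{-3})$.

Call $x\in[3Y/2,7Y/2]$ exceptional if its distance from $\mathcal A+v^cE$ is at least $1/L$. The functions $\Lambda(x/L-n)$ sum to $1$ on $[Y/2,7Y/2]$, so for exceptional $x$ we have $F(x-v^c\xi)=-1$ for all $\xi\in E$. The exceptional set therefore has measure $O(YL^{-3})$.

If the conclusion failed, then each subinterval of $[2Y,3Y]$ of length $L$ would contain a point whose entire $1/L$-neighbourhood is exceptional. The exceptional set would have measure $\gg YL^{-2}$, which is impossible for large $L$.
\end{proof}

\subsection{Choice of a cluster}
Assume \eqref{excess}, and abbreviate $M(b):=\cN(\cS_s(U),U^{-b})$. Let $n\ge1$ be the least integer with $2^{n-1}g\ge\ell$, so that $n\le3\log c$. We have
\[
M(g/2)\ll U^{c+g/2},\qquad M(2^{n-1}g)\gg U^{c+g}.
\]
Hence one of the numbers $a=2^{i-1}g$, with $0\le i<n$, satisfies
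\begin{equation}\label{dyadic}
M(2a)\gg U^\gamma M(a),\qquad\text{where}\quad\gamma:=\frac g{2n}\le a\le\ell.
\end{equation}
Define
\begin{equation}\label{parameters}
J:=\Big(\frac a\gamma\Big)^{1/3},\qquad\nu:=\frac ac,\qquad\lambda:=\frac{\nu}{100J^2}=\frac{\gamma J}{100c},\qquad L:=U^\lambda.
\end{equation}
Then $1\le J\le c$ and $\nu\le1$. As $U$ varies, $J$, $\nu$ and $\lambda$ take only finitely many values, so we may treat them as fixed.

Divide $[a,2a]$ into $R=\lceil c/J\rceil$ intervals of length $w=a/R\le\nu J$. Since $R\le2c/J$, we have $\gamma/R\ge50\lambda$. By \eqref{dyadic}, one of these intervals, say $[b-w,b]$, satisfies
\[
M(b)\gg L^{50}M(b-w).
\]
Some $U^{w-b}$-cell therefore contains points of $\cS_s(U)$ from $\gg L^{50}$ distinct $U^{-b}$-cells. Take one point from every second such cell, and let $\sigma_0$ be the least point taken. We obtain a set $\sigma_0+E\subset\cS_s(U)$ with
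\begin{equation}\label{cluster}
|E|\ge L^5,\qquad E\subset[0,U^{w-b}],\qquad|\xi-\xi'|\ge U^{-b}\quad\text{for distinct }\xi,\xi'\in E.
\end{equation}

\subsection{Construction of an interval}
Define $V$ by $V^c=L^8U^b$, so that $V\ge U^\nu$. Let $\mathcal V$ be the set of integers in $(V,2V]$, and put $Y=2^cL^8U^w$. By \eqref{cluster}, $v^cE\subset[0,Y]$ for every $v\in\mathcal V$.

We now verify \eqref{phi_bound}. If $L^{-3}\le|\alpha|\le L^4$ and $\xi,\xi'\in E$ are distinct, then $T=\alpha(\xi-\xi')V^c$ satisfies
\[
L^5\le|T|\le L^{12}U^w\le U^{2\nu J}\le V^{2J}.
\]
Expand the square in $\Phi(\alpha)$, and apply Lemma \ref{exp_sum} to the off-diagonal terms with $j=\lceil2J\rceil\le3J$. This gives
\[
\Phi(\alpha)\ll|E|^{-1}+L^{-5}+U^{-\nu/(18J^2)}\ll L^{-5}.
\]

Next, let
\[
t_1:=\lceil c\log(400J^3)\rceil.
\]
For large $U$ we have $4Y\le U^{2\nu J}$. By Lemma \ref{greedy}, every point of $[0,4Y]$ is then within $c^cL^{1/2}\le L$ of an element of $\cS_{t_1}$. We may therefore apply Lemma \ref{covering} with $\mathcal A=\cS_{t_1}$. Translating the resulting interval by $v^c\sigma_0$, we obtain an interval $[z,z+L]$, each point of which is within $2/L$ of an element of
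\[
\cS_{t_1}+v^c(\sigma_0+E)\subset\cS_{s+t_1}.
\]
Since $b\le2c$, $L^8\le U$ and $Y\le U^{2c}$, we also have
\begin{equation}\label{location}
0\le z\ll V^cU^c+Y\ll U^{3c+1}.
\end{equation}

\subsection{Counting the summands}
Let $U^{4c}\le y\le U^{12c}$, and put
\[
t_2:=\lceil c\log(24c/\lambda)\rceil.
\]
By \eqref{location}, $0\le y-z\le U^{12c}$. Lemma \ref{greedy} gives $\sigma\in\cS_{t_2}$ with
\[
0\le y-z-\sigma\le c^cL^{1/2}\le L.
\]
Thus $y-\sigma\in[z,z+L]$, and $y$ is within $2/L$ of an element of $\cS_{s+t_1+t_2}$. Moreover $\lambda\ge c^{-3/2}/(600\log c)$ and $L\ge y^{\lambda/(12c)}$, so $2/L<y^{-1/c^3}$ for large $U$. Finally, \eqref{dyadic} and \eqref{parameters} give
\begin{align*}
t_1+t_2&=c\log(cJ^5/\nu)+O(c)=c\log\big(c^2a^{2/3}\gamma^{-5/3}\big)+O(c)\\
&\le c\log\big(c^2\ell^{2/3}g^{-5/3}\big)+O(c\log\log c).
\end{align*}
This proves Theorem \ref{general_theorem}.

\section{Proof of Theorem \ref{ineq_theorem}}
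By Lemma \ref{many_variables}, the hypothesis of Lemma \ref{transfer} holds with $\ell=c$, $g=1$, $h=\lfloor c/3\rfloor$ and $k=\lceil8c^2/h\rceil$. Hence there is an integer $s_1=c\log c+O(c)$ such that, for all large $U$,
\begin{equation}\label{first_excess}
\cN(\cS_{s_1}(U),U^{-c})\gg U^{c+1}.
\end{equation}
Theorem \ref{general_theorem} is more efficient when $\ell$ is small, so we would like \eqref{first_excess} to hold at a coarser scale. This can fail only if two of the sums are very close together. The next lemma shows that a single such pair gives a different instance of \eqref{excess}. It recovers a set of differences from the two endpoints, as in the arithmetic approach to the Kakeya problem \cite{Bou99}.

\begin{lemma}\label{close_pair}
Let $U$ be large, and suppose that $\sigma,\sigma'\in\cS_{s_1}(U)$ satisfy
\begin{equation}\label{pair}
U^{-c}\le\sigma'-\sigma\le U^{-c^{3/4}}.
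\end{equation}
Put $P=U^3$, $\ell=c^{-1/4}/3$ and $g=\ell/(8\lceil3\log c\rceil)$. Then
\[
\cN(\cS_{s_2}(P),P^{-\ell})\gg P^{c+g},\qquad s_2:=\lceil c\rceil+\lceil c\log(c/g)\rceil.
\]
\end{lemma}
\begin{proof}
Let $V=(\sigma'-\sigma)^{-1/c}$, so that $P^\ell\le V\le U$. Consider the set
\[
\mathcal D:=\{v^c(\sigma'-\sigma):v\in\mathbb Z,\ 0\le v\le V\}\subset[0,1].
\]
Its elements are the numbers $(v/V)^c$, so every point of $[0,1]$ is within $c/V$ of $\mathcal D$. Hence $\cN(\mathcal D,P^{-\ell})\gg P^\ell$.

Put $t=\lceil c\log(4c/\ell)\rceil$, $D=c^cP^{\ell/4}$ and $\mathcal B=\cS_{s_1+t}(P)$. Fix any $x\in[P^c/2,P^c]$. For each integer $0\le v\le V$ we have $0\le v^c\sigma\le s_1U^{2c}\le x$. By Lemma \ref{greedy}, there is $a_v\in\cS_t(P)$ with
\[
x-D\le v^c\sigma+a_v\le x.
\]
Both $v^c\sigma+a_v$ and $v^c\sigma'+a_v$ then belong to $\mathcal B_x:=\mathcal B\cap[x-D,x+1]$. It follows that $\mathcal D\subset\mathcal B_x-\mathcal B_x$, and so
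\[
\cN(\mathcal B_x,P^{-\ell})^2\gg\cN(\mathcal D,P^{-\ell})\gg P^\ell.
\]
Summing over $\gg P^{c-\ell/4}$ values of $x$, spaced $D+3$ apart, we obtain
\[
\cN(\mathcal B,P^{-\ell})\gg P^{c+\ell/4}.
\]
Now $s_1+t=\frac94c\log c+O(c)\le hk$, where $h=\lceil3\log c\rceil$ and $k=\lceil c\rceil$. Since $\ell/4=2hg$, the result follows from Lemma \ref{transfer}.
\end{proof}

To prove Theorem \ref{ineq_theorem}, let $y$ be large and put $U=y^{1/(12c)}$.

Suppose first that no pair in $\cS_{s_1}(U)$ satisfies \eqref{pair}. Then each $U^{-c^{3/4}}$-cell meets $\cS_{s_1}(U)$ in a set of diameter less than $U^{-c}$. By \eqref{first_excess},
\[
\cN\big(\cS_{s_1}(U),U^{-c^{3/4}}\big)\ge\tfrac12\,\cN(\cS_{s_1}(U),U^{-c})\gg U^{c+1}.
\]
Theorem \ref{general_theorem} applies with $\ell=c^{3/4}$ and $g=1$. The total number of summands is
\[
s_1+\tfrac52c\log c+O(c\log\log c)=\tfrac72c\log c+O(c\log\log c).
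\]

Suppose instead that some pair satisfies \eqref{pair}. Take $P$, $\ell$, $g$ and $s_2$ from Lemma \ref{close_pair}. Then $y=P^{4c}$ and $c^{-1/2}\le g\le\ell$, so Theorem \ref{general_theorem} applies with $P$ in place of $U$. Here $s_2=\frac54c\log c+O(c\log\log c)$, and the total number of summands is
\[
s_2+\tfrac94c\log c+O(c\log\log c)=\tfrac72c\log c+O(c\log\log c).
\]
In both cases $y$ is approximated to within $y^{-1/c^3}$, as required.

\begin{remark}
With $c^\vartheta$ in place of $c^{3/4}$ in \eqref{pair}, where $1/2<\vartheta<1$, the two cases give the leading constants $3+2\vartheta/3$ and $5-2\vartheta$. The choice $\vartheta=3/4$ balances them.
\end{remark}

\section{Proof of Theorem \ref{floor_theorem}}
Taking integer parts changes a sum of $s$ terms by up to $s$. Correcting this with summands equal to $1$ would double the leading constant, so we need a cheaper correction. Throughout this section, let $k=\lceil c\rceil$.

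\begin{lemma}\label{small_differences}
The set $\cS_k$ has arbitrarily small non-zero differences.
\end{lemma}

For irrational $c$ this follows from a theorem of Harrison \cite[Thm.\ 1.1]{Har25}, who used o-minimal point counting to show that $|\cS_k(U)|\gg U^k$. We include a short proof by the same method.

\begin{proof}
Since $k>c$, it suffices to show that $|\cS_k(U)|\gg(U/\log U)^k$. If $c$ is rational, the numbers $p^c$ with $p$ prime are linearly independent over $\mathbb Q$ by a theorem of Besicovitch \cite{Bes40}, and the bound follows.

Let $c$ be irrational. Call a relation $\sum_{i=1}^m\pm p_i^c=0$ among $m\le2k$ distinct primes \emph{minimal} if no non-empty proper subsum vanishes. The point $(p_1/p_m,\ldots,p_{m-1}/p_m)$ determines the primes. With the same signs, it lies on
\[
Z:=\Big\{(y_1,\ldots,y_{m-1})\in(0,\infty)^{m-1}:\sum_{i=1}^m\pm y_i^c=0\Big\},\qquad y_m:=1.
\]
This set is definable in the o-minimal structure $\mathbb R_{\exp}$ \cite{Wil96}. By the Pila--Wilkie theorem \cite[Thm.\ 1.8]{PW06}, it has $O_\varepsilon(U^\varepsilon)$ rational points of height at most $U$ outside the union of its connected semialgebraic subsets of positive dimension.

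We claim that a minimal relation gives a point outside this union. If not, a non-constant semialgebraic arc in $Z$ starts at the point. After shortening the arc, we may assume that $y_1,\ldots,y_m$ are analytic algebraic functions on its interior. Group them into classes of proportional functions. There are at least two classes, because $y_m=1$.

Now the $c$th powers of pairwise non-proportional positive algebraic functions $f_i$ are linearly independent. Indeed, take a shortest relation $\sum a_if_i^c=0$ whose coefficients are non-zero algebraic functions. Dividing by the first term and differentiating gives a shorter relation, all of whose coefficients must vanish. Thus
\[
c\,\text{d}\log(f_2/f_1)=-\text{d}\log(a_2/a_1).
\]
Comparing residues at a zero of $f_2/f_1$, on the compact Riemann surface of these functions, shows that $c$ is rational, which is false. Consequently the subsum belonging to each class vanishes along the arc. By continuity it vanishes at the initial point, contrary to minimality. This proves the claim.

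It follows that only $O_\varepsilon(U^\varepsilon)$ primes occur in minimal relations among the primes up to $U$. Once these are removed, distinct $k$-element sets of the remaining primes have distinct sums of $c$th powers. This gives the required bound.
\end{proof}

\begin{lemma}\label{block}
For every integer $m\ge4k$, there are $m$ consecutive integers each of which is a sum of $O(k\log(m/k))$ numbers of the form $\lfloor x^c\rfloor$.
\end{lemma}
\begin{proof}
Using $x\in\{0,1\}$, we obtain $4k$ consecutive integers with $4k$ summands. It suffices to show that $k$ further summands turn a block of $n\ge4k$ consecutive integers into one of at least $3n/2$.

By Lemma \ref{small_differences}, we may choose $\sigma,\sigma'\in\cS_k$ with $\eta=\sigma'-\sigma$ positive and as small as we please. For sufficiently small $\eta$, the integer $v=\lfloor((n-k)/\eta)^{1/c}\rfloor$ satisfies
\[
n-k-1<v^c\eta\le n-k.
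\]
Write $v^c\sigma$ and $v^c\sigma'$ as sums of $k$ powers, and replace each power by its integer part. Each sum decreases by less than $k$, so the resulting integers $q,q'$ satisfy $n-2k\le q'-q\le n$. The translates of the given block by $q$ and $q'$ therefore form a single block, of length at least $2n-2k\ge3n/2$.
\end{proof}

Let $s=\frac72c\log c+O(c\log\log c)$ be admissible in Theorem \ref{ineq_theorem}. By Lemma \ref{block}, there is an integer $B$, depending only on $c$, such that each of $B,B+1,\ldots,B+s+1$ is a sum of $O(c\log\log c)$ numbers $\lfloor x^c\rfloor$.

Given a large integer $N$, apply Theorem \ref{ineq_theorem} with $y=N-B-1$. We obtain $x_1,\ldots,x_s$ with $|x_1^c+\cdots+x_s^c-y|<1$, and hence
\[
B<N-\sum_{i=1}^s\lfloor x_i^c\rfloor<B+s+2.
\]
Thus $N$ is a sum of $s+O(c\log\log c)$ numbers $\lfloor x^c\rfloor$. This completes the proof of Theorem \ref{floor_theorem}.

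\end{document}
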